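# Coherent states of arbitrary quantum billiards from the generalized Heisenberg algebra

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized Heisenberg algebra (GHA) is known to give coherent states for billiards whose energies are quadratic in a quantum number. We remove this restriction. The eigenbasis of every bounded billiard, chaotic or not, splits into GHA ladders whose coherent states resolve the identity with a positive measure. Their relative energy variance is at most $(\kappa+o(1))/\ln\langle H\rangle$, for any chosen $\kappa>\pi^2/3$. For Lipschitz billiards and $\kappa>\pi^2$, the ladders and weight functions are explicit and the bound is uniform over all ladders. We then show that the optimal constant for Poisson, GOE and GUE spectra is exactly $\pi^2/6$. The constant $\pi^2/3$ is optimal after a bounded random change of the wave numbers of any billiard. Finally, we show that a single ladder cannot serve a smooth planar billiard of positive curvature.

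## 1 Introduction

Quantum billiards are the standard setting for comparing regular and chaotic motion in quantum mechanics. Only a few have explicit spectra. The levels of the others are usually modelled by a Poisson process in the integrable case and by random matrices in the chaotic case [1].

Coherent states are expected to be normalizable, continuous in their label and complete. For a general discrete spectrum, completeness can be arranged by choosing amplitudes unrelated to the energies [2]. Once the amplitudes are tied to the energies, as in the construction of Gazeau and Klauder [3], completeness becomes a Stieltjes moment problem that may have no solution. It has been solved for special systems such as the infinite well [4]. Versions with several families of levels were studied in [5].

The GHA [6] attaches ladder operators to a sequence of energies, and the eigenvectors of its annihilation operator lead to the same moment problem [7]. Maioli and Curado [8] applied it to billiards by building one algebra for each value of a second quantum number. They found the weight function for quadratic energies, and treated the square and one family of eigenstates of the equilateral triangle. They proposed other billiards, including chaotic ones, as further applications.

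There are other constructions, such as Gaussian superpositions of eigenstates [9] and the recent projected Gaussians of Burkov and Seidov [10]. These aim at localized wave packets and do not address the GHA moment problem. General results on moments give little here. Fast growth is sufficient, and specifically it suffices that each excitation energy be at least four times the previous one [11]. By eq. (4) below, the energy uncertainty then exceeds the mean excitation energy. Indeterminate moment sequences also tolerate small changes of finitely many terms [12], but in a billiard every level fluctuates.

Our purpose is to construct complete GHA coherent states for all billiards, with relative energy uncertainty tending to zero, and to find how fast it can tend to zero. Theorem 1 gives an explicit construction for Lipschitz billiards. Theorem 2 covers every billiard, with a better constant. Theorem 3 gives a matching lower bound for random spectra. Theorem 4 shows that, for smooth planar billiards of positive curvature, the spectrum must be split into several ladders.

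Section 2 recalls the GHA and derives two results on the moment problem. Section 3 applies them to billiards, and section 4 discusses their scope.

## 2 GHA

### 2.1 Brief description of GHA

The generators $H,A,A^\dagger$ satisfy

$$HA^\dagger=A^\dagger f(H),\qquad AH=f(H)A,\qquad [A,A^\dagger]=f(H)-H,\tag{1}$$

where $f$ is the characteristic function.

We call a *ladder* an orthonormal sequence of eigenstates $|l,n\rangle$, $n\ge0$, with energies $0\le E_0<E_1<\dots$ tending to infinity. The label $l$ distinguishes ladders and is often omitted. Put

$$e_n=E_n-E_0,\qquad \rho_n=e_1\cdots e_n,\qquad \rho_0=1 .$$

The operators

$$A|l,n\rangle=\sqrt{e_n}\,|l,n-1\rangle,\qquad A^\dagger|l,n\rangle=\sqrt{e_{n+1}}\,|l,n+1\rangle$$

satisfy (1) with $f_l(E_n)=E_{n+1}$. On the ladder, $H=A^\dagger A+E_0$.

### 2.2 Coherent states

The normalized solutions of $A|z,l\rangle=z|z,l\rangle$ are

$$|z,l\rangle=N_l(|z|)\sum_{n\ge0}\frac{z^n}{\sqrt{\rho_n}}|l,n\rangle,\qquad N_l^{-2}=\sum_{n\ge0}\frac{|z|^{2n}}{\rho_n}.\tag{2}$$

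They exist and are continuous for all $z\in\mathbb C$. We call the ladder *complete* if some positive measure on $\mathbb C$ integrates $|z,l\rangle\langle z,l|$ to the projector on the ladder, in the weak sense. This holds exactly when

$$\rho_n=\int_0^\infty x^n\,d\mu(x),\qquad n\ge0,\tag{3}$$

for a positive measure $\mu$. Necessity follows from the diagonal matrix elements, and sufficiency from integration over $\arg z$. If $d\mu=w(x)dx$, the weight function with respect to $d^2z/\pi$ is $\omega_l=w(|z|^2)/N_l^2$.

### 2.3 Energy uncertainty

In the state (2), the commutator in (1) gives

$$\langle H\rangle=E_0+|z|^2,\qquad (\Delta H)^2=|z|^2\,\langle f_l(H)-H\rangle.\tag{4}$$

Define the *width* of a ladder by

$$\mathcal W=\limsup_{|z|\to\infty}\frac{(\Delta H)^2}{\langle H\rangle^2}\,\ln\langle H\rangle .$$

Suppose first that

$$\frac{E_{n+1}}{E_n}=1+\frac{\kappa+o(1)}{\ln E_n}\qquad(E_n\to\infty).\tag{5}$$

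For each $\varepsilon>0$, the difference $f_l(E)-E$ is at most $(\kappa+\varepsilon)(E+9)/\ln(E+9)+C_\varepsilon$. This function is concave, so Jensen's inequality and (4) give

$$\frac{(\Delta H)^2}{\langle H\rangle^2}\le\frac{\kappa+o(1)}{\ln\langle H\rangle}\qquad(\langle H\rangle\to\infty).\tag{6}$$

Hence $\mathcal W\le\kappa$. If (5) is uniform over the ladders of a billiard, so is (6).

Conversely, suppose that $\mathcal W<\kappa$. Write $|z|^2=e^u$ and let $\hat n$ be the number operator. The $u$-derivative of the mean of a diagonal observable is its covariance with $\hat n$. Thus $\mathrm{Cov}(H,\hat n)=e^u$, and by the Cauchy–Schwarz inequality

$$\frac{d\langle\hat n\rangle}{du}=(\Delta\hat n)^2\ge\frac{e^{2u}}{(\Delta H)^2}\ge\frac u\kappa$$

for large $u$. It follows that $\langle\hat n\rangle\ge u^2/(2\kappa)-C$.

At $|z|^2=e_n/2$ the state $n+j$ has probability at most $2^{-j}$, so $\langle\hat n\rangle\le n+2$. Therefore

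$$\mathcal W<\kappa\quad\Longrightarrow\quad \ln E_n\le\sqrt{2\kappa n}+O(1).\tag{7}$$

### 2.4 A weight function that tolerates fluctuations

Fix $\kappa>0$, put $\gamma=\pi^2/(2\kappa)$, and fix $\beta>\gamma$. Constants in this subsection depend only on $\kappa$ and $\beta$. Define

$$M(s)=\exp\Big(\tfrac23\sqrt{2\kappa}\,s^{3/2}\Big),\qquad \mathcal E(s)=\frac{M(s+1)}{M(s)}=\exp\int_0^1\!\sqrt{2\kappa(s+v)}\,dv .$$

For large $\tau$, put $\mathcal E_n=\mathcal E(\tau+n)$. We consider any energies satisfying

$$0\le E_0\le\mathcal E_0+\mathcal E_0^{1-\beta},\qquad |E_n-\mathcal E_n|\le\mathcal E_n^{1-\beta}\quad(n\ge1).\tag{8}$$

Since $(\ln\mathcal E)'(s)\sim\sqrt{\kappa/(2s)}\sim\kappa/\ln\mathcal E(s)$, these energies increase strictly and satisfy (5). We solve (3) in three steps.

**Factorization.** Put $s_n=\tau+n+1$ and $\xi_j=(E_j-\mathcal E_j)/(\mathcal E_j-E_0)$. Then

$$\rho_n=B_n\frac{m_n}{m_0},\qquad B_n=\prod_{j=1}^n\Big(1-\frac{E_0}{\mathcal E_j}\Big),\qquad m_n=M(s_n)\prod_{j>n}(1+\xi_j)^{-1}.\tag{9}$$

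For $j\ge1$ we have $1-E_0/\mathcal E_j\ge c\,\tau^{-1/2}$, so $|\xi_j|\le C\sqrt\tau\,\mathcal E_j^{-\beta}$. Summing over $j>n$ gives

$$m_n=M(s_n)\Big[1+O\big(s_ne^{-\beta\sqrt{2\kappa s_n}}\big)\Big].\tag{10}$$

Products such as $B_n$ are moment sequences by results of Bertoin–Yor and Berg–Durán [13]. Here a direct argument is short. We have $B_n=F(n)/F(0)$, where

$$F(x)=\exp\sum_{j,k\ge1}\frac{E_0^k}{k\,\mathcal E(\tau+x+j)^k},\qquad x\ge0 .$$

The function $(\ln\mathcal E)'$ is completely monotone. Hence so is each $\mathcal E^{-k}$, and so is $F$. Bernstein's theorem gives a probability measure $\nu$ on $(0,1]$ with $B_n=\int y^n\,d\nu(y)$.

**The unperturbed density.** We use the map-Airy density [14],

$$\mathcal A(x)=\frac1{2\pi i}\int_{i\mathbb R}e^{s^{3/2}/3-sx}\,ds=2e^{-2x^3/3}\big[x\,\mathrm{Ai}(x^2)-\mathrm{Ai}'(x^2)\big].$$

The second form follows from the substitution $s=(v+x)^2$, and extends $\mathcal A$ to an entire function. It is positive on $\mathbb R$, because for $y\ge0$ one has $\mathrm{Ai}'(y)<0$ and $\mathrm{Ai}'(y)^2-y\,\mathrm{Ai}(y)^2=\int_y^\infty\mathrm{Ai}^2>0$.

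In any horizontal strip, the standard Airy expansions [15] give

$$\mathcal A(x)\sim\frac{2x^{1/2}}{\sqrt\pi}e^{-4x^3/3}\quad(\mathrm{Re}\,x\to+\infty),\qquad \mathcal A(x)\sim\frac{(-x)^{-5/2}}{4\sqrt\pi}\quad(\mathrm{Re}\,x\to-\infty).$$

Let $p(u)=\mathcal A\big(u/(2\kappa^{1/3})\big)/(2\kappa^{1/3})$. Its right tail has the exponential factor $e^{-u^3/(6\kappa)}$. Since $\mathrm{Re}(u-i\theta)^3=u^3-3u\theta^2$,

$$|p(u-i\theta)|\le C_0\,p(u)\,e^{\gamma\max(u,0)},\qquad u\in\mathbb R,\ |\theta|\le\pi.\tag{11}$$

Fourier inversion and analytic continuation give $\int e^{su}p(u)\,du=M(s)$ for $s\ge0$. Shifting the contour gives

$$\int_{\mathbb R}e^{su}p(u-i\theta)\,du=e^{i\theta s}M(s).\tag{12}$$

**Correcting all moments.** We apply cardinal (sinc) interpolation in the variable $s$. Define

$$c_n=\frac{m_n-M(s_n)-M(s_n-\beta)}{M(s_n-\gamma)},$$

$$W(u)=(1+e^{-\beta u})\,p(u)+\frac{e^{-\gamma u}}{2\pi}\int_{-\pi}^{\pi}p(u-i\theta)\sum_{j\ge0}c_je^{-i\theta(s_j-\gamma)}\,d\theta.\tag{13}$$

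For fixed $r$, the ratio $M(s-r)/M(s)$ is asymptotic to $e^{-r\sqrt{2\kappa s}}$. With (10), this gives

$$|c_n|\le Cs_ne^{-(\beta-\gamma)\sqrt{2\kappa s_n}}.$$

Thus $C_0\sum|c_n|\le\frac12$ for large $\tau$.

The last term of (13) is real, by the symmetry $\theta\to-\theta$. By (11), its modulus is at most half the first term, so $W>0$. Since $s_n-s_j=n-j$, eq. (12) gives

$$\int e^{s_nu}W(u)\,du=M(s_n)+M(s_n-\beta)+c_nM(s_n-\gamma)=m_n .$$

Combining this with (9), we obtain the following.

**Lemma 1.** *For $\beta>\pi^2/(2\kappa)$ and $\tau\ge\tau_0(\kappa,\beta)$, every ladder satisfying (8) is complete. The moment problem (3) is solved by the positive continuous density*

$$w(x)=\frac1{m_0\,x}\int\Big(\frac xy\Big)^{\tau+1}W\Big(\ln\frac xy\Big)\,d\nu(y),\qquad x>0.\tag{14}$$

### 2.5 Continued fractions and partitions

We use the following form of Stieltjes' theorem [16]. Eq. (3) has a solution with infinite support if and only if there are $\alpha_1,\alpha_2,\ldots>0$ such that each $\rho_n$ is the total weight of the Dyck paths of length $2n$. Here an up step ending at height $h$ has weight $\alpha_h$, and a down step has weight 1. For a ladder, infinite support is automatic because $e_n\to\infty$.

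The highest path has weight $\alpha_1\cdots\alpha_n$. Every other path is obtained from it by removing a Young diagram, as in the theory of $q$-Catalan numbers [17]. Removing the box $(i,j)$ replaces $\alpha_h$ by $\alpha_{h-1}$, where $h=n+2-i-j$. With $t_h=\ln(\alpha_h/\alpha_{h-1})$, we get

$$Z_n:=\frac{\rho_n}{\alpha_1\cdots\alpha_n}=\sum_Ye^{-T_n(Y)},\qquad T_n(Y)=\sum_{(i,j)\in Y}t_{n+2-i-j}.\tag{15}$$

The sum runs over the diagrams whose boxes satisfy $i+j\le n$. In particular $Z_n\ge1$.

Only the highest path contains $\alpha_n$. Hence

$$e_n=r_n+\frac{\alpha_n}{Z_{n-1}}=r_n+\frac{e_n}{Z_n},\tag{16}$$

where $r_n\ge0$ is determined by $e_1,\dots,e_{n-1}$. So the lower levels of a complete ladder predict the next one with relative precision $1/Z_n$. The definition of $Z_n$ also gives

$$\frac{e_{n+1}}{e_n}=e^{t_{n+1}}\,\frac{Z_{n+1}Z_{n-1}}{Z_n^2}.\tag{17}$$

We now show that $e_n$ and $Z_n$ cannot both grow slowly. Put $y_n=\ln e_n$ and $\zeta_n=\ln Z_n\ge0$. Suppose that, for some $a,b>0$,

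$$y_n\le a\sqrt n+O(1),\qquad \sum_{h\le n}\zeta_h\le\tfrac23b\,n^{3/2}+O(1).\tag{18}$$

Fix $q>0$ and $0<\eta<1$. Choose a smooth $\varphi$ with values in $[0,1]$, compact support in $(1,1+\eta)$, and $\int\varphi\ge\eta(1-\eta)$. For large $L$, let $K=\lfloor qL\rfloor$. Let $\mathcal P$ be the set of diagrams with $K$ boxes and at most $K^{2/3}$ rows and columns.

The number of partitions of $K$ is $P(K)\sim e^{\pi\sqrt{2K/3}}/(4\sqrt3K)$ [18]. By deleting the first row or column, we see that at most $2K\,P(K-\lfloor K^{2/3}\rfloor)=o(P(K))$ of them lie outside $\mathcal P$. Thus $\ln|\mathcal P|\sim\pi\sqrt{2qL/3}$.

For $n\ge L$, restrict (15) to $\mathcal P$ and apply Jensen's inequality:

$$\zeta_n+\sum_{0\le k\le2K^{2/3}}v_k\,t_{n-k}\ge\ln|\mathcal P|.\tag{19}$$

Here $v_k\ge0$ is the mean number of boxes with $i+j-2=k$, so $\sum v_k=K$.

By (17), $t_n=(y_n-y_{n-1})-(\zeta_n-2\zeta_{n-1}+\zeta_{n-2})$. The sequence $y_n$ increases, and the $\zeta$ terms can be summed by parts twice. Uniformly in $k\le 2K^{2/3}$, this gives

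$$\sum_n\varphi(n/L)\,t_{n-k}\le y_{\lfloor(1+\eta)L\rfloor}-y_{\lfloor L\rfloor}+O\Big(L^{-2}\sum_{h\le2L}\zeta_h\Big).$$

The error is $O(L^{-1/2})$ by (18).

Multiply (19) by $\varphi(n/L)$, sum over $n$, and divide by $(1+\eta)L$. In terms of

$$G(x)=\sum_{1\le n\le x}\frac{\zeta_n}{n}+q\,y_{\lfloor x\rfloor},$$

we obtain

$$G((1+\eta)L)-G(L)\ge\Big(\frac{1-\eta}{1+\eta}-o(1)\Big)\,\eta\,\pi\sqrt{2qL/3}.$$

Now use $\eta\sqrt L\ge2\big(\sqrt{(1+\eta)L}-\sqrt L\big)$, sum over $L=(1+\eta)^j$, and let $\eta\to0$. This gives $\limsup G(x)/\sqrt x\ge2\pi\sqrt{2q/3}$.

On the other hand, (18) and partial summation give $G(x)\le(2b+qa)\sqrt x+O(1)$. Comparing the two bounds at $q=2b/a$ proves the following.

**Lemma 2.** *If a complete ladder satisfies (18), then $ab\ge\pi^2/3$.*

## 3 Quantum Billiards

A billiard is a nonempty bounded open set $\Omega\subset\mathbb R^d$, $d\ge2$, with $H=-\nabla^2$ and Dirichlet boundary conditions. Fix an orthonormal eigenbasis $\psi_k$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. Degeneracies are allowed.

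### 3.1 Lipschitz billiards

This class contains the polygons, the stadium and the Sinai billiard. Weyl's law with Courant's remainder [19] states that the number of eigenvalues below $E$ is $c_\Omega E^{d/2}+O(E^{(d-1)/2}\ln E)$. Equivalently,

$$\lambda_k=\Lambda_k+O(\Lambda_k^{1/2}\ln\Lambda_k),\qquad \Lambda_k=(k/c_\Omega)^{2/d}.\tag{20}$$

Fix $\kappa>\pi^2$ and choose $\beta$ with $\pi^2/(2\kappa)<\beta<\frac12$. Put $\Phi(s)=c_\Omega\,\mathcal E(s)^{d/2}$. Its logarithmic derivative is of order $s^{-1/2}$, while $(\ln\Phi)''=O(s^{-3/2})$. Hence $\Phi$ is increasing and convex for large $s$.

For $k\ge k_*$, with $k_*$ large, define

$$S(k)=\big\lceil\Phi(\Phi^{-1}(k)+1)\big\rceil.\tag{21}$$

The creation operator will send $\psi_k$ to a multiple of $\psi_{S(k)}$.

By convexity, the function inside the ceiling has derivative at least 1. So $S$ is strictly increasing, and $S(k)>k$. The integers $k\ge k_*$ therefore split into disjoint chains $k_0<k_1<\dots$ with $k_{n+1}=S(k_n)$. There are infinitely many chains, because $k,\dots,S(k)-1$ lie in different ones and $S(k)-k\to\infty$.

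Along a chain, put $\sigma_n=\Phi^{-1}(k_n)$. Then

$$0\le\sigma_{n+1}-\sigma_n-1\le1/\Phi'(\sigma_n+1).$$

These errors are summable. So $\tau=\lim(\sigma_n-n)$ exists, $\tau\ge\Phi^{-1}(k_0)$, and

$$0\le\tau+n-\sigma_n\le\sum_{i\ge1}\frac1{\Phi'(\sigma_n+i)}\le\frac{C\sigma_n}{k_n}.$$

Since $\Lambda_{k_n}=\mathcal E(\sigma_n)$, eq. (20) gives

$$\lambda_{k_n}=\mathcal E_n+O(\mathcal E_n^{1/2}\ln\mathcal E_n),\qquad n\ge0,$$

with a constant independent of the chain. For large $k_*$, every chain thus satisfies the hypotheses of Lemma 1, and (5) holds uniformly.

It remains to place the finitely many states with $k<k_*$. Put each at the bottom of a different chain, chosen so that $\tau-1\ge\tau_0$ and $\mathcal E(\tau-1)\ge\lambda_k$. The extended chain satisfies (8) with $\tau-1$ in place of $\tau$. Only finitely many steps have been added, so (5) remains uniform. Lemma 1 and (6) now give the first result.

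**Theorem 1.** *Let $\Omega$ have Lipschitz boundary and let $\kappa>\pi^2$. The construction above splits the whole eigenbasis into ladders whose coherent states satisfy*

$$\sum_l\int\frac{d^2z}{\pi}\,\omega_l(|z|)\,|z,l\rangle\langle z,l|=\mathbb I_{L^2(\Omega)}.$$

*The weights $\omega_l=w_l(|z|^2)/N_l^2$ are positive, with $w_l$ given by (13) and (14). The estimates (5) and (6) hold uniformly in $l$.*

### 3.2 Arbitrary billiards

A better constant is possible if each level is chosen in view of the previous ones. We need only the following condition, for some $0<\delta\le1$:

$$\lambda_{k+1}-\lambda_k=O(\lambda_k^{1-\beta})\quad\text{for every }\beta<\delta.\tag{22}$$

Every billiard satisfies it with $\delta=\frac12$. Indeed, for a normalized $\chi\in C_c^\infty(\Omega)$ we have $\|(H-E)\chi e^{i\sqrt E x_1}\|=O(\sqrt E)$. So there is an eigenvalue within $O(\sqrt E)$ of each large $E$.

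#### 3.2.1 Choice of the ladders

Fix $\kappa>\pi^2/(6\delta)$ and $\beta$ with $\pi^2/(6\kappa)<\beta<\delta$. Put $a=\sqrt{2\kappa}$.

Suppose that finitely many ladders, each with $\ln E_n\sim a\sqrt n$, have been built. Together they use $O(\ln^2X)$ states below energy $X$. Start the next ladder at the unused eigenstate of lowest index, and call its energy $E_0$.

Take $\tau$ large, depending on the earlier choices, and put $X_n=e^{a\sqrt{\tau+n}}$. We choose successively

$$\alpha_n\in\big[X_n,\ X_n(1+(\tau+n)^{-2})\big]\tag{23}$$

so that $E_0+e_n$ is an unused eigenvalue, where $e_n=\rho_n/\rho_{n-1}$ is computed from (15).

For any choices in (23),

$$t_h=a\big(\sqrt{\tau+h}-\sqrt{\tau+h-1}\big)+O\big((\tau+h)^{-2}\big).\tag{24}$$

For large $\tau$, the $t_h$ therefore decrease, and $t_h\ge t:=a/(2\sqrt{\tau+n})$ for $2\le h<n$. Euler's generating function for partitions gives

$$Z_{n-1}\le\prod_{k\ge1}\frac1{1-e^{-kt}}\le e^{\pi^2/(6t)}=X_n^{\pi^2/(6\kappa)}.$$

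By (16), as $\alpha_n$ runs through (23), the number $E_0+e_n$ sweeps an interval of length at least

$$(\tau+n)^{-2}X_n^{1-\pi^2/(6\kappa)}\ge X_n^{1-\beta}.$$

To locate this interval, let $J$ be the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{\alpha_1},\dots,\sqrt{\alpha_n}$. With $v$ the first basis vector, $\rho_k=\|J^kv\|^2$ for $k\le n$. Hence $e_n\le\|J\|^2\le4\alpha_n$, and the interval lies in $[0,9X_n]$.

By (22), it contains at least $X_n^c$ distinct eigenvalues, for some $c>0$. Once $\tau$ is large, this exceeds the number used by the earlier ladders for every $n$. So the choice is always possible.

All $\alpha_n$ are positive, so (3) has a solution with infinite support. The strict Cauchy–Schwarz inequality then gives $e_{n+1}>e_n>0$. We have obtained a complete ladder.

#### 3.2.2 Spacing of the levels

We estimate the last factor in (17) as $n\to\infty$. Let $\mathcal Q$ be the set of diagrams with at most $n/4$ rows, at most $n/4$ columns, and at most $Dn$ boxes, where $D$ is a large constant. For $m\in\{n-1,n,n+1\}$, the diagrams outside $\mathcal Q$ contribute a fraction $O(e^{-c\sqrt n})$ of $Z_m$, for two reasons.

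- Since $t_h$ decreases, deleting a first row of length $k$ multiplies the weight by at least $e^{kt_m}$. Diagrams with a first row longer than $n/4$ thus contribute at most $Z_m\sum_{k>n/4}e^{-kt_m}$. The same holds for columns.
- Diagrams with more than $Dn$ boxes contribute at most $\sum_{K>Dn}P(K)e^{-Kt_m}=O(e^{-c\sqrt n})$, while $Z_m\ge1$.

For $h\ge n/2$, eq. (24) shows that the first differences of $t_h$ are $O(n^{-3/2})$ and the second differences are $O(n^{-2})$. Uniformly on $\mathcal Q$, therefore,

$$U:=T_{n+1}-T_n=O(n^{-1/2}),\qquad T_{n-1}-T_n=-U+O(1/n).$$

Let $\bar U$ be the mean of $U$ over $\mathcal Q$ with weights $e^{-T_n}$. Then $Z_{n\pm1}/Z_n=1\mp\bar U+O(1/n)$, and (17) becomes

$$\frac{e_{n+1}}{e_n}=1+\frac a{2\sqrt n}+O(1/n).$$

This gives $\ln E_n\sim a\sqrt n$, so the induction over ladders continues. It also gives (5). Every eigenstate is eventually used, since each ladder starts at the lowest unused index.

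**Theorem 2.** *If (22) holds and $\kappa>\pi^2/(6\delta)$, the eigenbasis splits into complete ladders, each satisfying (5) and (6). In particular, this is true of every billiard for every $\kappa>\pi^2/3$.*

### 3.3 Random spectra

We now prove that the constant $\pi^2/(6\delta)$ is optimal. Let the distinct energies form a random locally finite subset of $[1,\infty)$. Assume that its correlation functions satisfy

$$R_m(x_1,\dots,x_m)\le C_m\prod_{i=1}^mx_i^{\delta-1},\qquad \ln C_m=o(m^{3/2}),\tag{25}$$

with $0<\delta\le1$.

Fix rational numbers $a,D>0$ and $b>\delta a$. Let $V_n$ count the tuples $E_0<\dots<E_n$ of energies such that

$$\ln E_h\le a\sqrt h+D\quad(0\le h\le n),\qquad \alpha_1,\dots,\alpha_n>0,\qquad \sum_{h\le n}\zeta_h\ge\tfrac23b\,n^{3/2}.$$

Sort the tuples by the nonnegative integers $i_h=\lfloor\ln E_h\rfloor$ and $j_h=\lfloor\zeta_h\rfloor$, for $1\le h\le n$. Given these integers and $E_0,\dots,E_{h-1}$, eq. (16) confines $E_h$ to an interval of length $e^{i_h+1-j_h}$. Also $E_h^{\delta-1}\le e^{(\delta-1)i_h}$. Integrating (25) over $E_n,\dots,E_0$ in turn gives

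$$\mathbb E\,V_n\le C_{n+1}\,e^D\sum_{(i_h),(j_h)}\ \prod_{h=1}^ne^{1+\delta i_h-j_h}.$$

Each sum over $i_h$ is $O(e^{\delta a\sqrt h})$. The $j_h$ have total at least $J_n=\frac23bn^{3/2}-n$. So, for $0<\varepsilon<1$, the sum over them is at most $e^{-(1-\varepsilon)J_n}(1-e^{-\varepsilon})^{-n}$. Therefore

$$\mathbb E\,V_n\le\exp\Big[\tfrac23\big(\delta a-(1-\varepsilon)b+o(1)\big)n^{3/2}\Big].$$

This is summable for small $\varepsilon$. By the Borel–Cantelli lemma, almost surely $V_n=0$ for all large $n$, for each of the countably many triples $(a,b,D)$.

On this event, suppose that a complete ladder has $\mathcal W<\pi^2/(6\delta)$. By (7), it satisfies $\ln E_n\le a\sqrt n+D$ for some rational $a,D$ with $\delta a^2<\pi^2/3$. Choose a rational $b>\delta a$ with $ab<\pi^2/3$. Since $V_n$ eventually vanishes, the ladder satisfies (18). This contradicts Lemma 2. Together with Theorem 2, we have proved the following.

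**Theorem 3.** *Under (25), almost surely every complete ladder has $\mathcal W\ge\pi^2/(6\delta)$. If (22) also holds almost surely with the same $\delta$, the infimum of $\mathcal W$ over complete ladders is almost surely equal to $\pi^2/(6\delta)$.*

**Poisson, GOE and GUE spectra.** Take the stationary Poisson process, or the bulk limit of the GOE or GUE, restricted to $[1,\infty)$. The correlation functions are respectively constants, Pfaffians and determinants with bounded entries [20]. Hadamard's inequality gives (25) with $\delta=1$ and $\ln C_m=O(m\ln m)$.

An interval of length $s$ is empty with probability at most $Ce^{-cs}$ [20]. The gaps near $E$ are therefore almost surely $O(\ln E)$, which gives (22) with $\delta=1$. For all three models,

$$\inf\mathcal W=\frac{\pi^2}6\quad\text{almost surely}.$$

**Perturbed billiard spectra.** In any billiard, replace each wave number $\sqrt{\lambda_k}$ by $j+u_j$, where $j=\lceil\sqrt{\lambda_k}\rceil$ and the $u_j$ are independent and uniform on $[0,1]$. No wave number moves by more than 2. Both (22) and (25) hold with $\delta=\frac12$, so

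$$\inf\mathcal W=\frac{\pi^2}3\quad\text{almost surely}.$$

Thus the constant for billiards in Theorem 2 cannot be lowered by any argument that uses the wave numbers only up to bounded errors.

### 3.4 Convex billiards and a single ladder

One may ask whether the whole spectrum, $E_n=\lambda_{n+1}$, can serve as one ladder. Let $\Omega$ be a connected planar billiard with $C^\infty$ boundary, and suppose that (3) holds. Repeated energies may be allowed in this argument.

With $g_n=e_{n+1}-e_n$, we have

$$\rho_{n-1}\rho_n\,g_n=\rho_{n-1}\rho_{n+1}-\rho_n^2=\frac12\iint(xy)^{n-1}(x-y)^2\,d\mu(x)\,d\mu(y).$$

The right side is log-convex in $n$. Comparing the indices $n$, $n+m$ and $n+2m$ gives

$$g_{n+m}^2\le g_n\,g_{n+2m}\,(e_{n+2m}/e_n)^{2m}.\tag{26}$$

For a smooth boundary, Weyl's law holds in the form $e_n=cn+O(\sqrt n)$, with $c=4\pi/|\Omega|$ [21]. Hence there is a constant $R$ such that, for each large $n$, some $1\le m\le R\sqrt n$ has $g_{n+m}\ge c/2$. For this $m$, the last factor in (26) is bounded and $g_{n+2m}=O(\sqrt n)$. It follows that $g_n\ge c'n^{-1/2}$ for all large $n$, with $c'>0$.

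Now assume that $\Omega$ is convex with positive curvature. The whispering gallery quasimodes of Lazutkin come in pairs, travelling in opposite directions. As shown by Shnirelman, this gives, for every $r$, infinitely many $k$ with $\lambda_{k+1}-\lambda_k\le k^{-r}$ [22]. This contradicts the lower bound on $g_n$.

**Theorem 4.** *For a convex planar billiard with $C^\infty$ boundary of positive curvature, the states (2) built on the full spectrum admit no resolution of the identity with a positive measure.*

## 4 Discussion

The construction of [8] requires energies that are quadratic in a quantum number. Theorems 1 and 2 require neither quantum numbers nor a formula for the energies. They give GHA coherent states that resolve the identity on the whole Hilbert space of any billiard, and whose relative energy uncertainty vanishes at high energy.

The logarithmic rate comes from eq. (16). In a closely spaced complete ladder, the lower levels predict each new level very precisely, and the spectrum must contain a level at the predicted place. Counting partitions measures this precision and produces the constant $\pi^2/6$.

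These results have three limits. First, Theorem 3 concerns random spectra, and we do not prove its lower bound for any individual billiard. Some billiards escape it, since the quadratic ladders of the square have $\mathcal W=0$. Second, uniformity over the ladders is proved only for $\kappa>\pi^2$. In Theorem 2 the first step of a ladder may be large. Third, the states are concentrated in energy, but we make no claim that they are localized in position or follow classical orbits.

## References

1. M. V. Berry and M. Tabor, Proc. R. Soc. A 356 (1977) 375; O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. 52 (1984) 1.
2. J. R. Klauder, J. Phys. A 29 (1996) L293.
3. J.-P. Gazeau and J. R. Klauder, J. Phys. A 32 (1999) 123.
4. J.-P. Antoine, J.-P. Gazeau, P. Monceau, J. R. Klauder and K. A. Penson, J. Math. Phys. 42 (2001) 2349.
5. S. T. Ali and F. Bagarello, arXiv:quant-ph/0410151.
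6. E. M. F. Curado and M. A. Rego-Monteiro, J. Phys. A 34 (2001) 3253.
7. Y. Hassouni, E. M. F. Curado and M. A. Rego-Monteiro, Phys. Rev. A 71 (2005) 022104.
8. A. C. Maioli and E. M. F. Curado, arXiv:2409.07385.
9. R. F. Fox and M. H. Choi, Phys. Rev. A 61 (2000) 032107.
10. I. D. Burkov and S. S. Seidov, arXiv:2608.20302.
11. R. P. Boas, Bull. Amer. Math. Soc. 45 (1939) 399; T. M. Bisgaard and Z. Sasvári, Math. Nachr. 210 (2000) 67; O. M. Katkova and A. M. Vishnyakova, Linear Algebra Appl. 416 (2006) 1083.
12. A. Dyachenko, arXiv:1712.00650.
13. J. Bertoin and M. Yor, Electron. Commun. Probab. 6 (2001) 95; C. Berg and A. J. Durán, Ark. Mat. 42 (2004) 239.
14. C. Banderier, P. Flajolet, G. Schaeffer and M. Soria, Random Structures Algorithms 19 (2001) 194.
15. NIST Digital Library of Mathematical Functions, §9.7.
16. T. J. Stieltjes, Ann. Fac. Sci. Toulouse 8 (1894) J1; P. Flajolet, Discrete Math. 32 (1980) 125.
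17. L. Carlitz and J. Riordan, Duke Math. J. 31 (1964) 371.
18. G. H. Hardy and S. Ramanujan, Proc. London Math. Soc. 17 (1918) 75.
19. R. Courant, Math. Z. 7 (1920) 1; Yu. Netrusov and Yu. Safarov, Commun. Math. Phys. 253 (2005) 481.
20. M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004); B. Valkó and B. Virág, Ann. Probab. 38 (2010) 1263.
21. R. Seeley, Amer. J. Math. 102 (1980) 869; Pham The Lai, Math. Scand. 48 (1981) 5.
22. V. F. Lazutkin, Math. USSR-Izv. 7 (1973) 439; V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions*, with an addendum by A. I. Shnirelman (Springer, 1993).
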